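\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hE}{\widehat{E}}

\title{Valuations on skein algebras of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all real valuations, trivial on the center, of the Kauffman bracket skein algebra of a surface when the parameter $A$ is not a root of unity. Each of them is given by the intersection number with a unique measured lamination. Therefore, Thurston's space of measured laminations of a closed surface can be recovered from the skew field of fractions of the skein algebra alone. As applications, we determine the filtrations of skein algebras whose graded algebras are domains, and we classify skein algebras of closed surfaces up to birational and up to Morita equivalence. The proofs rely on diagonalizing the multiplication by the curves of a pants decomposition.
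\end{abstract}

\maketitle

%
\section{Introduction}
%

\subsection{Skein algebras and their skew fields}

Let $F$ be a compact, connected, oriented surface of genus $g$ with $b\geq 0$ boundary components. We assume that
$$d=3g-3+b\geq 1.$$
By a {\em curve} we mean the isotopy class of a simple closed curve in $F$ which is neither contractible nor parallel to $\partial F$. A {\em multi-curve} is a finite, possibly empty, disjoint union of curves. We write $\MC(F)$ for the set of multi-curves. We write $\ML(F)$ for Thurston's space of measured laminations in the interior of $F$, with no boundary parallel leaves and with the zero lamination included. The geometric intersection number is denoted by $i(\cdot,\cdot)$.

Let $k$ be a field of any characteristic and let $A\in k^*$. {\em Unless stated otherwise, $A$ is not a root of unity.} The {\em skein algebra} $\cS(F)=\cS(F,A)$ is the $k$-vector space spanned by framed links in $F\times [0,1]$ modulo the Kauffman bracket relations
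$$L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup \bigcirc=-(A^2+A^{-2})L,$$
with the product given by stacking. Przytycki and Sikora proved that $\cS(F)$ is a Noetherian domain and that its center is the polynomial ring in the $b$ boundary parallel knots, \cite[Theorems 1--3]{PS}. Hence, $\cS(F)$ has a skew field of fractions,
$$\cD=\cD(F,A).$$
Let $K\subset \cD$ be the field of fractions of the center of $\cS(F)$. (For closed surfaces, $K=k$.) The algebra
$$\cS=\cS(F)\cdot K\subset \cD$$
has $\MC(F)$ as a $K$-basis.

A {\em valuation} on $\cD$ is a function $v:\cD\to \R\cup\{-\infty\}$ which takes the value $-\infty$ at $0$ only, vanishes on $K^*$, and satisfies
$$v(xy)=v(x)+v(y),\qquad v(x+y)\leq \max(v(x),v(y)).$$
(Thus our valuations behave like degrees, as in \cite{MS1,MS2}.) A function on $\cS$ with these properties extends uniquely to a valuation on $\cD$, cf. \cite[Sec. 9.1]{Co}. For $\lambda\in \ML(F)$ let
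\begin{equation}\label{e-vlambda}
v_\lambda\Big(\sum_{C\in \MC(F)} r_C\, C\Big)=\max\{\,i(C,\lambda):\ r_C\ne 0\,\},\qquad r_C\in K.
\end{equation}

Our main result says that there are no other valuations.

\begin{theorem}\label{main}
If $A$ is not a root of unity then $\lambda\mapsto v_\lambda$ is a bijection between $\ML(F)$ and the set of all valuations on $\cD(F,A)$.
\end{theorem}

The topology of $\ML(F)$ is induced by the functions $i(C,\cdot)$. Hence, by (\ref{e-vlambda}), this bijection is a homeomorphism with respect to pointwise convergence of valuations.

The theorem is far from true in the commutative case. For $A=-1$, $\cD$ is the field of rational functions on the $SL(2)$-character variety of $F$, and every divisor on every birational model of it over $K$ defines a valuation. The study of valuations on that field goes back to Morgan and Shalen, \cite{MoS}. March\'e and Simon proved that, for closed $F$ and $k=\mathbb C$, measured laminations correspond to those valuations which are monomial with respect to the multi-curve basis, \cite{MS1,MS2}. That is the earlier result closest to ours. The point of Theorem \ref{main} is that it assumes nothing about the basis, nor about the sign of $v$ on $\cS$. For closed $F$, it describes $\ML(F)$ in terms of the abstract skew field $\cD$.

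Soibelman raised the question of whether the Berkovich spectrum of a quantum space contains more than the skeleton of the corresponding classical space, \cite[Sec. 5.1]{So}. For character varieties the role of the skeleton is played by $\ML(F)$, and Theorem \ref{main} shows that the quantized function field has no other points. Valuations on skew fields of quantum tori were studied in \cite{Ar}. Skein algebras of surfaces with boundary embed into quantum tori, \cite{BW}. Those of closed surfaces embed into localized quantum tori, \cite{DS}, and degenerate to subalgebras of quantum tori, \cite{BKL}. Such embeddings and degenerations produce valuations on $\cD$. They do not by themselves show that all valuations arise that way, since a valuation on a skew field need not extend to a larger one.

Our second result is the birational classification of skein algebras of closed surfaces.

\begin{theorem}\label{birational}
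Let $F$ and $F'$ be closed surfaces of genera $g,g'\geq 2$, and assume that $A,A'\in k^*$ are not roots of unity.\\
(1) If $\cS(F',A')$ embeds into $\cD(F,A)$ as a $k$-algebra then $g'\leq g$ and $A'=\pm A^n$ for some $n\in \Z$.\\
(2) The following are equivalent:
\begin{itemize}
\item[(a)] $\cD(F,A)$ and $\cD(F',A')$ are isomorphic $k$-algebras;
\item[(b)] $\cS(F,A)$ and $\cS(F',A')$ are Morita equivalent over $k$;
\item[(c)] $g'=g$ and $A'\in \{\pm A,\pm A^{-1}\}$.
\end{itemize}
\end{theorem}

\subsection{Applications to filtrations and automorphisms}

The results of \cite{PS} were obtained from filtrations by intersection numbers with multi-curves, whose graded algebras are domains. By Theorem \ref{main}, that method admits no other filtrations.

\begin{corollary}\label{filtrations}
Let $\cF_0\subset \cF_1\subset \dots$ be an exhaustive algebra filtration of $\cS(F)$ by $k$-subspaces, with $\cF_0$ containing the center. If the associated graded algebra is a domain then there is a multi-curve $\lambda$ with rational weights such that
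$$\cF_n=\{x\in \cS(F):\ v_\lambda(x)\leq n\}\quad \text{for all } n.$$
In particular, $\cF_0$ is infinite dimensional.
\end{corollary}

\begin{proof}
The function $v(x)=\min\{n: x\in \cF_n\}$, for $x\neq 0$, extends to a valuation. Hence, $v=v_\lambda$ for some $\lambda$ whose intersection numbers with all curves are integers. A lamination is determined by its intersection numbers with finitely many curves, and these are piecewise linear functions, with rational coefficients, of its Dehn--Thurston coordinates, \cite{FLP,PH}. Therefore, $\lambda$ has rational coordinates, i.e. it is a rationally weighted multi-curve. Any curve $\gamma$ with $i(\gamma,\lambda)=0$ lies in $\cF_0$ together with all its powers.
\end{proof}

Call a function on $\ML(F)$ {\em integral piecewise linear} if it is obtained from the functions $i(C,\cdot)$, $C\in \MC(F)$, by finitely many additions, subtractions and maxima. Let $\mathrm{Out}(\cD)$ be the group of $k$-algebra automorphisms of $\cD$ modulo the inner ones.

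\begin{corollary}\label{out}
Let $F$ be closed. The action of the mapping class group on $\ML(F)$ factors through an action of $\mathrm{Out}(\cD)$ by homeomorphisms which commute with scaling and preserve the set of integral piecewise linear functions. Consequently,\\
(1) the mapping class group embeds into $\mathrm{Out}(\cD)$ for $g\geq 3$;\\
(2) pseudo-Anosov classes which are conjugate in $\mathrm{Out}(\cD)$ have equal stretch factors.
\end{corollary}

\begin{proof}
Automorphisms of $\cD$ permute valuations, and the inner ones fix all of them. By Theorem \ref{main}, this defines the action. It preserves the additive group of functions $\lambda\mapsto v_\lambda(x)$, $x\in \cD^*$. That group consists of integral piecewise linear functions and contains all $i(C,\cdot)$, so it remains to see that it is closed under maxima. Write two elements of $\cD^*$ as $xz^{-1}$ and $yz^{-1}$ with $x,y,z\in \cS$. As $k$ is infinite, there is $c\in k^*$ such that no multi-curve cancels in $x+cy$. Then $v_\lambda(x+cy)=\max(v_\lambda(x),v_\lambda(y))$ for all $\lambda$.

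For $g\geq 3$ the mapping class group acts faithfully on curves, \cite{FM}, implying (1). Part (2) holds because the stretch factor of $\psi$ is the largest $c$ such that $\psi(\lambda)=c\lambda$ for some $\lambda\ne 0$, \cite{FLP}.
\end{proof}

We do not determine the whole group $\mathrm{Out}(\cD)$. We also do not consider valuations of rank greater than one, nor those which are non-trivial on the center of $\cS(F)$.

\subsection{Graded skein algebras and the valuations $v_\lambda$}\label{ss-graded}

Consider a pants decomposition $\gamma_1,\dots,\gamma_d$ of $F$. For a multi-curve $C$ let
$$n(C)=(i(C,\gamma_1),\dots,i(C,\gamma_d)).$$
Let $\Lambda\subset \Z^d$ be the lattice of vectors whose coordinates have an even sum around each pair of pants. (A curve bounding a pair of pants twice is counted twice, and components of $\partial F$ contribute zero.) Note that $2\Z^d\subset \Lambda$, so $\Lambda$ is preserved by changing signs of coordinates. The set of vectors $n(C)$ is $\Lambda_+=\Lambda\cap \Z_{\geq 0}^d$.

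For $n\in \Lambda_+$, let $\cH_n$ be the $K$-span of multi-curves with $n(C)=n$, and let $\cS_n$ be the $K$-span of those with $n-n(C)\in 2\Z_{\geq 0}^d$. Resolving crossings creates no intersections with the curves $\gamma_j$ and, hence, $\cS_n\cdot \cS_{n'}\subset \cS_{n+n'}$. By keeping only the terms of $\cH_n\cdot \cH_{n'}$ which lie in $\cH_{n+n'}$, we obtain the {\em graded skein algebra}
$$\mathcal{GS}=\bigoplus_{n\in \Lambda_+}\cH_n.$$
It is a central localization of the graded algebra of \cite{PS}. We will use the following two results of that paper. (Numbers refer to its arXiv version.)

\begin{fact}[{\cite[Theorem 12]{PS}}]\label{f-domain}
$\mathcal{GS}$ is a domain for every field $k$ and every $A\in k^*$.
\end{fact}

\begin{fact}[{\cite[Theorem 13, Lemma 18, Remark 21]{PS}}]\label{f-annulus}
Let $t_1(C),\dots,t_d(C)$ be the Dehn--Thurston twist numbers of $C$. The map $C\mapsto \prod_j x_j^{t_j(C)}$ identifies $\cH_n$ with
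$$K[\,x_j^{\pm 1}\ \text{for}\ n_j>0;\ \ x_j\ \text{for}\ n_j=0\,].$$
If $n_j>0$ then the right and the left multiplication by $\gamma_j$ in $\mathcal{GS}$ act on $\cH_n$ as the multiplications by
$$A^{n_j}x_j+A^{-n_j}x_j^{-1}\quad \text{and}\quad A^{-n_j}x_j+A^{n_j}x_j^{-1},$$
respectively. If $n_j=0$ then both act as the multiplication by $x_j$.
\end{fact}

Let $\tau_j$ be the Dehn twist about $\gamma_j$ in the direction of increasing $t_j$. It acts on $\cH_n$ as the multiplication by $x_j^{n_j}$.

The easier half of Theorem \ref{main} follows from Fact \ref{f-domain}. (For $A=-1$, compare \cite{MS1}.)

\begin{proposition}\label{p-lamination}
For every field $k$, every $A\in k^*$ (possibly a root of unity) and every $\lambda\in \ML(F)$, the function $v_\lambda$ is a valuation.
\end{proposition}

\begin{proof}
Only the equality $v_\lambda(xy)=v_\lambda(x)+v_\lambda(y)$, for non-zero $x,y\in \cS$, requires a proof. Suppose first that $\lambda=\sum a_j\gamma_j$ with all $a_j>0$. Then $i(C,\lambda)=a\cdot n(C)$, and the part of $xy$ of degree $v_\lambda(x)+v_\lambda(y)$ is the product in $\mathcal{GS}$ of the top degree parts of $x$ and $y$. It is non-zero by Fact \ref{f-domain}.

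Weighted curves are dense in $\ML(F)$, \cite{FLP}, and each of them is a limit of positively weighted pants decompositions. Both sides of the equality are continuous in $\lambda$. Hence, it holds for all $\lambda$.
\end{proof}

\subsection{Valuations positive on a pants decomposition}

We say that a valuation $v$ is {\em positive} on a pants decomposition if $v(\gamma_j)>0$ for all its curves $\gamma_j$. We split the remaining half of Theorem \ref{main} into two statements.

\begin{theorem}\label{positive-lam}
If a valuation $v$ is positive on some pants decomposition then $v=v_\lambda$ for some $\lambda\in \ML(F)$.
\end{theorem}

\begin{theorem}\label{positive-exists}
Every valuation which does not vanish identically on $\cD^*$ is positive on some pants decomposition.
\end{theorem}

These imply Theorem \ref{main}. Indeed, the map $\lambda\mapsto v_\lambda$ is well defined by Proposition \ref{p-lamination}. It is one-to-one, because the numbers $v_\lambda(C)=i(C,\lambda)$ determine $\lambda$. The trivial valuation is $v_0$, and all others are in the image by Theorems \ref{positive-lam} and \ref{positive-exists}.

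Both theorems are derived from the irreducibility of a certain bimodule $\cT$, which we construct in Section \ref{s-lines} and study in Section \ref{s-irred}.

%
\section{Multiplication by pants curves}\label{s-lines}
%

Fix a pants decomposition $\gamma_1,\dots,\gamma_d$. Its curves generate a polynomial ring $\cP=K[\gamma_1,\dots,\gamma_d]\subset \cS$. Let $E\subset \cD$ be its field of fractions and let
$$L=K(Q_1,\dots,Q_d),\quad \text{where}\quad \gamma_j=Q_j+Q_j^{-1}.$$
This is a field extension of $E$ of degree $2^d$. Set $q=A^{-2}$. For $m\in \Lambda$ let $\sigma_m$ be the $K$-automorphism of $L$ given by $\sigma_m(Q_j)=q^{m_j}Q_j$. Since $q$ is not a root of unity, the restrictions of the maps $\sigma_m$ to $\cP$ are pairwise different.

Consider
$$\cT=\cS\otimes_{\cP}L.$$
It is a left $\cS$-module and a right $L$-vector space. Each $\tau_j$ is an automorphism of $\cS$ fixing $\cP$ and, therefore, it acts $L$-linearly on $\cT$. Let
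$$\cT_m=\{e\in \cT:\ f\cdot e=e\cdot \sigma_m(f)\ \text{for all}\ f\in \cP\}.$$
The decomposition below is a form of the realization of skeins by $q$-difference operators due to Detcherry and Santharoubane, \cite{DS}. We need it for all fields and all pants decompositions, so we derive it from Fact \ref{f-annulus}.

\begin{lemma}\label{l-lines}
(1) $\cS$ embeds into $\cT$, and $\cT=\bigoplus_{m\in \Lambda}\cT_m$ with $\dim_L \cT_m=1$.\\
(2) Let $C=\sum_m C_m$ be the corresponding decomposition of a multi-curve $C$ and let $n=n(C)$. Then $C_m=0$ unless $|m_j|\leq n_j$ and $m_j\equiv n_j \bmod 2$ for all $j$. If $|m_j|=n_j$ for all $j$ then $C_m\ne 0$.\\
(3) $\tau_j$ acts on $\cT_m$ as the right multiplication by $A^{-m_j^2}Q_j^{m_j}$.
\end{lemma}

\begin{proof}
By Fact \ref{f-annulus}, $\cH_n$ is a free right $\cP$-module. The space $\cH_n\otimes_{\cP}L$ is the quotient of $L[x_j^{\pm 1}: n_j>0]$ by the relations
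$$A^{n_j}x_j+A^{-n_j}x_j^{-1}=Q_j+Q_j^{-1}.$$
Hence, it is a product of copies of $L$, one for each solution
$$x_j=A^{-n_j}Q_j^{\varepsilon_j},\qquad \varepsilon_j=\pm 1.$$
Label such a copy by the vector $m$ with $m_j=\varepsilon_jn_j$ (and with $m_j=0$ if $n_j=0$). The left multiplication by $\gamma_j$ acts on it by
$$q^{m_j}Q_j+q^{-m_j}Q_j^{-1}=\sigma_m(\gamma_j),$$
and $\tau_j$ acts on it by $x_j^{n_j}=A^{-m_j^2}Q_j^{m_j}$. A multi-curve in $\cH_n$ is a monomial, so its image in every copy is non-zero.

The $\cP$-bimodule $\cS_n$ has a finite filtration whose quotients are the bimodules $\cH_{n'}$ with $n-n'\in 2\Z_{\geq 0}^d$. Similarly, $\cS$ has a filtration with quotients $\cH_{n'}$, $n'\in \Lambda_+$. In particular, $\cS$ is a free right $\cP$-module, and it embeds into $\cT$. The finite dimensional space $\cS_n\otimes_{\cP}L$ has a filtration with one-dimensional quotients, on which $\cP$ acts by pairwise different characters $\sigma_m$. Therefore, it is a direct sum of eigenlines. The twists $\tau_j$ commute with $\cP$, so they preserve these lines and act on them by the scalars found above. All statements follow.
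\end{proof}

For $e=\sum_s y_s\otimes f_s\in \cT$ and $e'\in \cT_{m'}$ let
\begin{equation}\label{e-star}
e*e'=\sum_s\, (y_s\cdot e')\cdot \sigma_{m'}(f_s).
\end{equation}
By the definition of $\cT_{m'}$, this does not depend on the presentation of $e$. We have $(ye)*e'=y(e*e')$ for $y\in \cS$, and $(ef)*e'=(e*e')\sigma_{m'}(f)$ for $f\in L$. Consequently, $\cT_m*\cT_{m'}\subset \cT_{m+m'}$. Choose a non-zero $e_m\in \cT_m$ for each $m$, and define $c_{m,m'}\in L$ by
$$e_m*e_{m'}=e_{m+m'}\cdot c_{m,m'}.$$

Let $\delta_1,\dots,\delta_d$ be the standard basis of $\Z^d$. For each $j$ fix a curve $\beta_j$ with
$$n(\beta_j)=r_j\delta_j,\qquad r_j\in\{1,2\}.$$
Such a curve exists in the one-holed torus or the four-holed sphere surrounding $\gamma_j$. By Lemma \ref{l-lines}(2), we can assume that $e_{r_j\delta_j}$ is the component of $\beta_j$ in $\cT_{r_j\delta_j}$.

%
\section{Irreducibility of the bimodule $\cT$}\label{s-irred}
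%

Given a valuation $v$, let $\hD$ be the completion of $\cD$ with respect to the absolute value $e^{v}$. It is a skew field with $K$ in its center, and $v$ extends to it with the same set of values. The closure $\hE$ of $E$ in $\hD$ is a complete, commutative, valued field.

The following observation is the standard source of monomiality of valuations on quantum tori.

\begin{lemma}\label{l-orth}
Let $V\subset \hD$ be a $K$-subspace and let $\theta_1,\dots,\theta_d$ be commuting $K$-linear operators on $V$ which preserve $v$. If $u_1,\dots,u_s\in V$ are their common eigenvectors, with pairwise different systems of eigenvalues in $K$, then
$$v(u_1+\dots+u_s)=\max_l v(u_l).$$
\end{lemma}

\begin{proof}
Each $u_l$ is obtained from $u_1+\dots+u_s$ by applying a polynomial in $\theta_1,\dots,\theta_d$ with coefficients in $K$. Such operators do not increase $v$.
\end{proof}

Assume now that $v$ is positive on our pants decomposition, and let $a_j=v(\gamma_j)$. By Hensel's lemma, the equation $Q^2-\gamma_jQ+1=0$ has two roots in $\hE$, with valuations $a_j$ and $-a_j$. We identify $Q_j$ with the first one. This embeds $L$ into $\hE$ and defines a map
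$$\iota:\cT\to \hD,\qquad \iota(y\otimes f)=yf.$$
At this point we do not know whether $\iota$ is one-to-one.

\begin{lemma}\label{l-iota}
(1) $f\cdot \iota(e_m)=\iota(e_m)\cdot \sigma_m(f)$ for all $f\in L$.\\
(2) $\iota(e_m)\,\iota(e_{m'})=\iota(e_{m+m'})\,c_{m,m'}$.\\
(3) $v\big(\sum_m \iota(e_m)f_m\big)=\max_m \big(v(\iota(e_m))+v(f_m)\big)$ for finite sums with $f_m\in L$.
\end{lemma}

\begin{proof}
(1) We can assume that $u=\iota(e_m)\ne 0$. Then $u^{-1}fu=\sigma_m(f)\in \hE$ for $f\in E$, and by continuity $u^{-1}\hE u\subset \hE$. Hence, $z=u^{-1}Q_ju$ is an element of the field $\hE$ such that
$$z+z^{-1}=q^{m_j}Q_j+q^{-m_j}Q_j^{-1}.$$
Since $v(z)=v(Q_j)>0$, we have $z=q^{m_j}Q_j$.

(2) By (1) and (\ref{e-star}), $\iota(e_m*e_{m'})=\iota(e_m)\iota(e_{m'})$.

(3) By (1), the conjugation by $Q_j$ multiplies $\iota(e_m)f_m$ by $q^{m_j}$. Conjugations preserve $v$, so Lemma \ref{l-orth} applies.
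\end{proof}

Let $\beta_{j,s}$ be the component of $\beta_j$ in $\cT_{s\delta_j}$. By Lemmas \ref{l-lines} and \ref{l-iota}(3),
\begin{equation}\label{e-twist}
v(\tau_j^N\beta_j)=\max_{s}\big(v(\iota(\beta_{j,s}))+Nsa_j\big)\quad \text{for all}\ N\in \Z,
\end{equation}
where $s\in\{-1,1\}$ if $r_j=1$ and $s\in \{-2,0,2\}$ if $r_j=2$.

The elements $c_{m,m'}$ do not depend on any valuation. We use a convenient valuation to show that they do not vanish.

\begin{proposition}\label{p-nonzero}
$c_{m,m'}\ne 0$ for all $m,m'\in \Lambda$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a multi-curve intersecting all the curves $\gamma_j$. By Proposition \ref{p-lamination}, $v=v_\lambda$ is a valuation, and it is positive on our pants decomposition. Let
$$\Lambda'=\{m\in \Lambda:\ \iota(e_m)\ne 0\}.$$
Since $\hD$ has no zero divisors, Lemma \ref{l-iota}(2) implies that $\Lambda'$ is closed under addition and that $c_{m,m'}\ne 0$ for $m,m'\in \Lambda'$. So, it is enough to prove that $\Lambda'=\Lambda$.

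By the standard estimate for Dehn twists, \cite[Prop. 3.4]{FM},
$$v(\tau_j^N\beta_j)=i(\tau_j^N\beta_j,\lambda)\geq |N|\,r_j\,a_j-i(\beta_j,\lambda).$$
This tends to $+\infty$ both for $N\to +\infty$ and for $N\to -\infty$. By (\ref{e-twist}), both $r_j\delta_j$ and $-r_j\delta_j$ belong to $\Lambda'$. Hence, $2\Z^d\subset \Lambda'$ and $\Lambda'$ is a union of cosets of $2\Z^d$. Every coset of $2\Z^d$ in $\Lambda$ contains $n(C)$ for some multi-curve $C$. As $\iota(C)=C\ne 0$, Lemma \ref{l-lines}(2) shows that this coset meets $\Lambda'$.
\end{proof}

\begin{corollary}\label{c-irred}
Let $L'$ be any field containing $L$. A right $L'$-subspace of $\cT\otimes_L L'$ which is a left $\cS$-submodule is either zero or the whole space.
\end{corollary}

\begin{proof}
Such a subspace is preserved by the left action of $\cP$. Hence, it is a sum of some of the lines $e_mL'$. If it contains $e_{m'}$ then, by (\ref{e-star}), it contains $e_m*e_{m'}$ for every $m$. By Proposition \ref{p-nonzero}, these vectors span all the lines.
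\end{proof}

%
\section{Proof of Theorem \ref{positive-lam}}\label{s-proof-lam}
%

Let $v$ be positive on $\gamma_1,\dots,\gamma_d$. The kernel of $\iota$ is a left $\cS$-submodule and a right $L$-subspace of $\cT$ which does not contain $1$. By Corollary \ref{c-irred}, $\iota$ is one-to-one, and from now on we omit it from the notation. We call the real numbers
$$a_j=v(\gamma_j)>0,\qquad b_j=v(e_{r_j\delta_j}),\qquad j=1,\dots,d,$$
the {\em coordinates} of $v$. The theorem follows from the next two lemmas.

\begin{lemma}\label{l-unique}
A valuation positive on $\gamma_1,\dots,\gamma_d$ is determined by its coordinates.
\end{lemma}

\begin{proof}
By Lemma \ref{l-iota}(1), the automorphisms $\sigma_{2\delta_j}$ of $L$ are realized by conjugations in $\hD$, so they preserve $v$. The monomials $Q^l=Q_1^{l_1}\cdots Q_d^{l_d}$ are their eigenvectors with different systems of eigenvalues. By Lemma \ref{l-orth},
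\begin{equation}\label{e-gauss}
v\Big(\sum_l f_l\,Q^l\Big)=\max\{\,l\cdot a:\ f_l\ne 0\,\},\qquad f_l\in K.
\end{equation}
Hence, $a=(a_1,\dots,a_d)$ determines $v$ on $L$. By Lemma \ref{l-iota}(2),
\begin{equation}\label{e-additive}
v(e_m)+v(e_{m'})=v(e_{m+m'})+v(c_{m,m'}).
\end{equation}
If $v'$ has the same coordinates as $v$, then $m\mapsto v(e_m)-v'(e_m)$ is a homomorphism $\Lambda\to \R$, by (\ref{e-additive}). It vanishes on the vectors $r_j\delta_j$, which span a subgroup of finite index, so it is zero. Now $v=v'$ on $\cS$ by Lemma \ref{l-iota}(3).
\end{proof}

\begin{lemma}\label{l-exist}
Every $(a,b)\in \R_{>0}^d\times \R^d$ is the vector of coordinates of $v_\lambda$ for some $\lambda\in\ML(F)$.
\end{lemma}

\begin{proof}
Fix $a$ and let $\ML_a$ be the set of laminations with $i(\gamma_j,\lambda)=a_j$ for all $j$. The Dehn--Thurston twist coordinates identify $\ML_a$ homeomorphically with $\R^d$, so that $\tau_j$ acts as the translation by $\pm a_j\delta_j$, \cite{FLP,PH}. We need to prove that the map
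$$\Psi:\ML_a\to \R^d,\qquad \Psi(\lambda)=(b_1(\lambda),\dots,b_d(\lambda)),$$
given by the coordinates of $v_\lambda$, is onto.

Consider the continuous functions
$$h_N(\lambda)=i(\tau_j^N\beta_j,\lambda)-Nr_ja_j.$$
By (\ref{e-twist}), $h_N=\max(b_j,\rho_N)$, where $\rho_N$ collects the terms with $s\leq r_j-2$. Since $\rho_{N+1}\leq \rho_N-2a_j$, for each $\lambda$ we have
\begin{equation}\label{e-b}
b_j(\lambda)=h_N(\lambda)\quad \text{for all large}\ N.
\end{equation}
Furthermore, the inequality $h_{N+1}>h_N-2a_j$ implies that $h_{N+1}>\rho_{N+1}$ and, hence, that $b_j=h_{N+1}$. By (\ref{e-b}), the open sets defined by these inequalities cover $\ML_a$. Therefore, $\Psi$ is continuous.

The twists $\tau_l$ commute with each other, and $\tau_l\beta_j=\beta_j$ for $l\ne j$. So, (\ref{e-b}) gives
$$\Psi(\tau_l^{-1}\lambda)=\Psi(\lambda)+r_la_l\,\delta_l.$$
Consequently, in twist coordinates, $\Psi(t)=Bt+\Psi_0(t)$, where $B$ is an invertible diagonal matrix and $\Psi_0$ is continuous and periodic with respect to a lattice. For any $b\in\R^d$ the continuous map $t\mapsto B^{-1}(b-\Psi_0(t))$ has a bounded image. By Brouwer's theorem it has a fixed point $t$, and then $\Psi(t)=b$.
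\end{proof}

%
\section{Proof of Theorem \ref{positive-exists}}\label{s-proof-exists}
%

Now let $v$ be an arbitrary valuation and let $\gamma_1,\dots,\gamma_d$ be an arbitrary pants decomposition. We make no assumption about the signs of the numbers $v(\gamma_j)$, so the elements $Q_j$ need not exist in $\hE$. Let $L'$ be the splitting field of the polynomials $Q^2-\gamma_jQ+1$ over $\hE$. Choose an embedding $L\subset L'$ over $E$. As $\hE$ is complete, $v$ extends uniquely from $\hE$ to $L'$. Let $\alpha_j=v(Q_j)$.

\begin{lemma}\label{l-inject}
The multiplication map $\cS\otimes_{\cP}\hE\to \hD$ is one-to-one.
\end{lemma}

\begin{proof}
Its kernel $J$ is a left $\cS$-submodule and a right $\hE$-subspace. It is proper, since it does not contain $1$. Hence, $J\otimes_{\hE}L'$ is a proper subspace of $\cT\otimes_LL'$ preserved by $\cS$. It is zero by Corollary \ref{c-irred}.
\end{proof}

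\begin{proposition}\label{p-growth}
(1) If $f=\sum_l f_lQ^l\in \cP$, where $f_l\in K$, then
$$v(f)=\max\{\,l\cdot \alpha:\ f_l\ne 0\,\}.$$
In particular, $v(\gamma_j)=|\alpha_j|\geq 0$.\\
(2) For every multi-curve $C$,
$$\lim_{N\to\infty}\frac{v(\tau_j^NC)}{N}=i(C,\gamma_j)\cdot v(\gamma_j).$$
\end{proposition}

\begin{proof}
Let $C$ be a multi-curve and let $n=n(C)$. By Lemma \ref{l-inject}, $e^v$ is a norm on the finite dimensional right $\hE$-vector space $V=\cS_n\otimes_{\cP}\hE$. Another norm on $V$ is the maximum of the absolute values of the coordinates with respect to the basis of $V\otimes_{\hE}L'$ formed by the vectors $e_m$. Since $\hE$ is complete, these two norms are equivalent. Therefore, if $\theta$ is an $\hE$-linear operator on $V$ which acts on each $e_m$ by a non-zero scalar $\theta_m\in L'$, then
\begin{equation}\label{e-spectral}
\lim_{N\to \infty}\frac{v(\theta^NC)}{N}=\max\{\,v(\theta_m):\ C_m\ne 0\,\}.
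\end{equation}

(1) Let $f\neq 0$ and let $\theta$ be the left multiplication by $f$. Then $\theta_m=\sigma_m(f)$, while the left side of (\ref{e-spectral}) is $v(f)$. By Lemma \ref{l-lines}(2), every $m\in \Lambda$ satisfies $C_m\ne 0$ for some $C$. Hence,
$$v(\sigma_m(f))\leq v(f)\quad \text{for all}\ m\in \Lambda.$$
We have $\sigma_m(f)=\sum_l q^{m\cdot l}f_lQ^l$, and the characters $m\mapsto q^{m\cdot l}$ of $\Lambda$ are different for different $l$. So, each $f_lQ^l$ is a $K$-linear combination of the elements $\sigma_m(f)$. This shows that $l\cdot \alpha\leq v(f)$ whenever $f_l\ne 0$. The opposite inequality for the maximum holds for any valuation.

(2) Let $\theta=\tau_j$. By Lemma \ref{l-lines}(2) and (3), the right side of (\ref{e-spectral}) equals $n_j|\alpha_j|$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{positive-exists}:}
Every curve belongs to a pants decomposition. Hence, $v(\gamma)\geq 0$ for all curves $\gamma$, by Proposition \ref{p-growth}(1).

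Suppose that $v(\gamma)=0$ for all curves. Multi-curves are products of curves, so $v\leq 0$ on $\cS$. Thus
$$J=\{x\in \cS:\ v(x)<0\}$$
is a two-sided ideal. By Proposition \ref{p-growth}(1), $v$ vanishes on all non-zero elements of $\cP$. Therefore, $\cP$ embeds into $\cS/J$, and $(\cS/J)\otimes_{\cP}L\ne 0$, since $L$ is flat over $\cP$. In other words, $J\otimes_{\cP}L$ is a proper subspace of $\cT$. It is zero by Corollary \ref{c-irred}. As $\cS$ embeds into $\cT$, we conclude that $J=0$ and that $v$ is trivial.

Consequently, for a non-trivial $v$ there is a curve $\gamma$ with $v(\gamma)>0$. Choose a pants decomposition $\gamma_1',\dots,\gamma_d'$ such that $i(\gamma_j',\gamma)>0$ for all $j$. (One can take the image of any pants decomposition under a high power of a pseudo-Anosov map, \cite{FLP}.) Apply Proposition \ref{p-growth}(2) to a pants decomposition containing $\gamma$, and let $\tau$ be the corresponding Dehn twist about $\gamma$. Then $v(\tau^N\gamma_j')\to \infty$ for every $j$. Hence, $v$ is positive on the pants decomposition $\tau^N\gamma_1',\dots,\tau^N\gamma_d'$ for large $N$. \qed

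%
\section{Proof of Theorem \ref{birational}}\label{s-proof-bir}
%

In this section $F$ is closed, so that $K=k$ and $2d=6g-6$. We recover $g$ and $A$ from valuations with residue field $k$. Reading off a quantum parameter from commutators is an idea of Alev and Dumas, \cite{AD}.

Call a valuation $v$ {\em strict} if for all $x,y\in \cD^*$ with $v(x)=v(y)$ there is $c\in k$ such that $v(x-cy)<v(x)$. (The term is borrowed from \cite{MS1}.) This property passes to $\hD$, by density. By (\ref{e-vlambda}), $v_\lambda$ is strict if and only if the numbers $i(C,\lambda)$ are different for different multi-curves $C$.

For a strict $v$ and $x,y\in \hD^*$, define $\omega(x,y)\in k^*$ by
$$v(xy-\omega(x,y)\,yx)<v(xy).$$
Then $\omega(x,y)$ is multiplicative in each variable and depends on $v(x)$ and $v(y)$ only. Let $G(v)\subset k^*$ be the group generated by the values of $\omega$. It is the same whether $x$ and $y$ range over $\cD^*$ or over $\hD^*$.

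\begin{lemma}\label{l-strict}
(1) Strict valuations exist.\\
(2) If $v$ is strict then $v(\cD^*)$ spans a $\Q$-vector space of dimension $6g-6$.\\
(3) If $v$ is strict then $G(v)$ is the infinite cyclic group generated by $A^2$.
\end{lemma}

\begin{proof}
The trivial valuation is not strict. So, by Theorem \ref{positive-exists}, it is enough to consider valuations $v$ positive on some pants decomposition. Let $(a,b)$ be the coordinates of $v$. Let $\Z a$ and $\Q a$ be the subgroup and the $\Q$-subspace of $\R$ spanned by $a_1,\dots,a_d$. By (\ref{e-gauss}) and (\ref{e-additive}), the map $m\mapsto v(e_m)$ is additive modulo $\Z a$. Hence,
$$v(e_m)\equiv \sum_j m_jb_j/r_j \mod \Q a.$$
It follows that $v(\cD^*)$ has the same $\Q$-span as the $2d$ coordinates of $v$. It also follows that the numbers
$$v(e_mQ^l)=v(e_m)+l\cdot a,\qquad (m,l)\in \Lambda\times \Z^d,$$
are pairwise different if and only if these coordinates are linearly independent over $\Q$.

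If these numbers are pairwise different then, by Lemma \ref{l-iota}(3) and (\ref{e-gauss}), every non-zero element of $\cS$ is a scalar multiple of a single $e_mQ^l$ plus an element of smaller valuation. Then $v$ is strict. If two of them coincide then, by the same two formulas, the corresponding elements $e_mQ^l$ violate the definition of strictness. This proves (2) and, together with Lemma \ref{l-exist}, also (1).

(3) By Lemma \ref{l-iota}(1), $\omega(Q_j,e_m)=q^{m_j}$. The graph dual to the pants decomposition contains an embedded cycle, and the indicator vector $m$ of its edges lies in $\Lambda$. Hence, $q=A^{-2}\in G(v)$.

For the opposite inclusion, write $v=v_\lambda$. The values of $v$ on multi-curves generate $v(\cD^*)$, so it is enough to consider $\omega(C,C')$ for multi-curves $C,C'$. There is a unique multi-curve $C''$ with
$$i(C'',\lambda)=i(C,\lambda)+i(C',\lambda).$$
Its coefficient in $C\cdot C'$ is $p(A)$, for a Laurent polynomial $p$ with integer coefficients which depends neither on $k$ nor on $A$. Proposition \ref{p-lamination} holds for all fields and all parameters, so $p$ has no non-zero root in any field. Therefore, $p$ lies in no maximal ideal of the ring of integral Laurent polynomials, that is, $p(A)=\pm A^s$ for some $s\in \Z$. The diagram of $C'\cdot C$ is obtained from that of $C\cdot C'$ by changing all crossings. Hence, the coefficient of $C''$ in $C'\cdot C$ is $p(A^{-1})$, and $\omega(C,C')=A^{2s}$.
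\end{proof}

\noindent{\bf Proof of Theorem \ref{birational}:}
(1) An embedding of $\cS(F',A')$ into $\cD(F,A)$ extends to an embedding of $\cD(F',A')$. Let $v$ be a strict valuation on $\cD(F,A)$. Its restriction $v'$ to $\cD(F',A')$ is a strict valuation as well. By Lemma \ref{l-strict}(2), $6g'-6\leq 6g-6$. By Lemma \ref{l-strict}(3), $A'^2\in G(v')\subset G(v)$ is a power of $A^2$.

(2) Condition (a) implies (c), by applying part (1) in both directions.

Morita equivalent Noetherian domains have Morita equivalent, and hence isomorphic, skew fields of fractions, cf. \cite[Ch. 3]{MR}. So, (b) implies (a).

Finally, an orientation reversing homeomorphism of $F$ induces an algebra isomorphism $\cS(F,A)\simeq \cS(F,A^{-1})$. A spin structure on $F\times[0,1]$ induces an algebra isomorphism $\cS(F,A)\simeq \cS(F,-A)$, by \cite{Ba}. Hence, (c) implies (b). \qed

\begin{thebibliography}{MoS}

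\bibitem[AD]{AD} J. Alev, F. Dumas, Sur le corps des fractions de certaines alg\`ebres quantiques, {\em J. Algebra} {\bf 170} (1994), 229--265.

\bibitem[Ar]{Ar} V. A. Artamonov, Valuations on quantum fields, {\em Comm. Algebra} {\bf 29} (2001), 3889--3904.

\bibitem[Ba]{Ba} J. W. Barrett, Skein spaces and spin structures, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 126} (1999), 267--275.

\bibitem[BKL]{BKL} W. Bloomquist, H. Karuo, T. L\^e, Degenerations of skein algebras and quantum traces, arXiv:2308.16702.

\bibitem[BW]{BW} F. Bonahon, H. Wong, Quantum traces for representations of surface groups in $SL_2(\mathbb C)$, {\em Geom. Topol.} {\bf 15} (2011), 1569--1615.

\bibitem[Co]{Co} P. M. Cohn, {\em Skew fields. Theory of general division rings}, Cambridge Univ. Press, 1995.

\bibitem[DS]{DS} R. Detcherry, R. Santharoubane, An embedding of skein algebras of surfaces into quantum tori from Dehn--Thurston coordinates, arXiv:2205.03291.

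\bibitem[FM]{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, {\em Travaux de Thurston sur les surfaces}, Ast\'erisque {\bf 66--67}, 1979.

\bibitem[MS1]{MS1} J. March\'e, C.-L. Simon, Automorphisms of character varieties, {\em Ann. H. Lebesgue} {\bf 4} (2021), 591--603.

\bibitem[MS2]{MS2} J. March\'e, C.-L. Simon, Valuations on the character variety: Newton polytopes and residual Poisson bracket, arXiv:2104.04340.

\bibitem[MR]{MR} J. C. McConnell, J. C. Robson, {\em Noncommutative Noetherian rings}, Grad. Stud. Math. {\bf 30}, Amer. Math. Soc., 2001.

\bibitem[MoS]{MoS} J. W. Morgan, P. B. Shalen, Valuations, trees, and degenerations of hyperbolic structures, I, {\em Ann. of Math.} {\bf 120} (1984), 401--476.

\bibitem[PH]{PH} R. C. Penner, J. L. Harer, {\em Combinatorics of train tracks}, Ann. of Math. Stud. {\bf 125}, Princeton Univ. Press, 1992.

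\bibitem[PS]{PS} J. H. Przytycki, A. S. Sikora, Skein algebras of surfaces, {\em Trans. Amer. Math. Soc.} {\bf 371} (2019), 1309--1332, arXiv:1602.07402.

\bibitem[So]{So} Y. Soibelman, On non-commutative analytic spaces over non-archimedean fields, arXiv:math/0606001.

\end{thebibliography}

\end{document}
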